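\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\hc}{\mathbf H^2_{\mathbb C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gA}{\langle A\rangle}
\newcommand{\gB}{\langle B\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[$(4,4,\infty)$ triangle groups by convexity]{Complex hyperbolic $(4,4,\infty)$ triangle groups and the manifold $s782$: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang, Wang and Xie proved that a complex hyperbolic $(4,4,\infty)$ triangle group is discrete and faithful exactly when $I_1I_3I_2I_3$ is not elliptic, and that in the parabolic case its even subgroup uniformizes the census manifold $s782$. We give a short proof of both statements that can be checked by hand. Three sum-of-squares identities show that one Hermitian form is convex along reduced words. This gives discreteness and a fundamental set at infinity. The quotient is homotopy equivalent to a complex of six squares, from which we read off the census presentation of $\pi_1(s782)$.
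\end{abstract}

\maketitle

\section{Introduction}

Let $I_1,I_2,I_3\in\mathrm{PU}(2,1)$ be involutions fixing complex lines of $\hc$, their \emph{mirrors}, such that $I_2I_3$ and $I_3I_1$ have order $4$. They define a representation $\sigma_j\mapsto I_j$ of
\[
\Delta=\langle\sigma_1,\sigma_2,\sigma_3\mid \sigma_1^2,\ \sigma_2^2,\ \sigma_3^2,\ (\sigma_2\sigma_3)^4,\ (\sigma_3\sigma_1)^4\rangle .
\]
It is called a \emph{complex hyperbolic $(4,4,\infty)$ triangle group} when $I_1I_2$ is parabolic. Let $\Gamma=\langle I_2I_3,I_2I_1\rangle$ be the even subgroup.

\begin{thm}\label{main}
\textup{(a)} The representation is discrete and faithful if and only if neither $I_1I_2$ nor $I_1I_3I_2I_3$ is elliptic.

\textup{(b)} If both elements are parabolic, then $\Gamma$ acts freely on its domain of discontinuity $\Omega\subset\partial\hc$, and the boundary $\Omega/\Gamma$ of the orbifold $\hc/\Gamma$ is homeomorphic to the two-cusped hyperbolic manifold $s782$.
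\end{thm}

\subsection*{Previous work}
For parabolic $I_1I_2$, Theorem~\ref{main} is the main theorem of Jiang, Wang and Xie \cite{JWX}, and part (a) is a case of a conjecture of Schwartz \cite{S2}. These groups were studied earlier by Wyss-Gallifent \cite{WG}. Other known cases of the conjecture include the types $(\infty,\infty,\infty)$ \cite{GP,S1}, $(3,3,n)$ \cite{PWX} and $(3,3,\infty)$ \cite{PW}. Gongopadhyay and Pratoussevitch \cite{GoPr} recently gave a short proof for type $(\infty,\infty,\infty)$, using sum-of-squares identities to build a trapping region.

The only earlier proof for type $(4,4,\infty)$ that I know is that of \cite{JWX}, on which the recent work of Ma and Xie \cite{MX} on Dehn fillings of $s782$ also builds. It determines the double and triple intersections of four infinite families of isometric spheres, describes the sides and ridges of a Ford domain, and applies the Poincar\'e polyhedron theorem. It then cuts and reglues the ideal boundary of that domain into a polyhedron with sixteen faces. The manifold is recognized with Magma and the Poincar\'e conjecture.

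\subsection*{What is new}
The contribution of this paper is the proof, which uses none of these steps and no lemma of \cite{JWX}. Part (a) follows from one convexity inequality, Lemma~\ref{key}. The same inequality covers loxodromic $I_1I_2$, so (a) concerns a two-parameter family containing the one-parameter family of \cite{JWX}. For (b), the inequality and a flow cut $\Omega/\Gamma$ along a four-punctured sphere into two equal pieces, each described by one tetrahedron.

Several ingredients are classical: minimizing a form over an orbit (Dirichlet, Selberg), combining fundamental domains of two subgroups (Klein; see \cite{GP} for triangle groups), Kor\'anyi's polar coordinates, and the one-tetrahedron triangulation of the lens space $L(4,1)$.

\subsection*{What is quoted}
Besides basic complex hyperbolic geometry \cite{CG,Go} and basic $3$-manifold topology \cite{Ha}, we use two facts, both only at the end of the proof of (b).
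\begin{itemize}
\item[(C)] \emph{Census data} (\cite{SnapPy}, as printed in \cite{JWX,MX}). The manifold $s782$ is orientable, hyperbolic of finite volume, has two cusps, and
\[
\pi_1(s782)=\langle a,b,c\mid a^2cb^4c,\ abca^{-1}b^{-1}c^{-1}\rangle .
\]
\item[(W)] \emph{Waldhausen's theorem} \cite[Corollary 6.5]{Wa}. Let $M_1,M_2$ be compact orientable irreducible $3$-manifolds whose boundaries are nonempty unions of incompressible tori. Suppose an isomorphism $\pi_1M_1\to\pi_1M_2$ sends each boundary subgroup into a conjugate of a boundary subgroup. Then $M_1$ and $M_2$ are homeomorphic.
\end{itemize}

\section{Coordinates}

The group $\Delta$ is the amalgam of two dihedral groups of order $8$ over $\langle\sigma_3\rangle$. So its centre is trivial, and $\sigma_1\sigma_2$ and $\sigma_1(\sigma_3\sigma_2\sigma_3)$ have infinite order. Elliptic elements of a discrete group have finite order, which proves ``only if'' in (a). \emph{From now on neither $I_1I_2$ nor $I_1I_3I_2I_3$ is elliptic.}

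Let $\ip\cdot\cdot$ be the Hermitian form of signature $(2,1)$, linear in the first variable. Recall that the product of the involutions in two distinct mirrors with unit polar vectors $p,p'$ is elliptic, parabolic or loxodromic according as $|\ip p{p'}|$ is $<1$, $=1$ or $>1$. It has order $4$ exactly when the mirrors meet at angle $\pi/4$, that is, $|\ip p{p'}|=1/\sqrt2$.

Put $A=I_3I_2$ and $B=I_3I_1$, so that $\Gamma=\langle A,B\rangle$. Let $o_A$ and $o_B$ be the points where the mirrors of $I_2$ and $I_1$ meet that of $I_3$. They are distinct, since $I_1I_2$ is not elliptic. Choose lifts, and a polar vector $n$ of $I_3$, with
\[
\ip{o_A}{o_A}=\ip{o_B}{o_B}=-1,\qquad \ip{o_A}{o_B}=-d<-1,\qquad \ip nn=d^2-1 .
\]
Put $e_A=o_B-do_A$ and $e_B=o_A-do_B$. Then $(o_A,e_A,n)$ and $(o_B,e_B,n)$ are orthogonal bases, and
\[
\ip{e_A}{e_A}=\ip{e_B}{e_B}=d^2-1,\qquad \ip{e_A}{e_B}=-d(d^2-1).
\]
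Both angles are $\pi/4$. So, after multiplying $n$ by a unit scalar, $I_2$ has polar vector $e_A-n$, and $I_1$ has polar vector $e_B-\bar\lambda n$ for some $|\lambda|=1$. Then $I_3I_2I_3$ has polar vector $e_A+n$, and our hypothesis reads
\begin{equation}\label{hyp}
|d-\lambda|\ge2,\qquad |d+\lambda|\ge2 .
\end{equation}
Adding the squares gives $d^2\ge3$. Both elements are parabolic exactly when $d=\sqrt3$ and $\lambda=\pm i$.

On $\mathbb C^3$ use the coordinates $x=-\ip z{o_A}$, $y=-\ip z{o_B}$, $t=\ip zn$. Since $\ip z{e_A}=dx-y$, expanding in the first basis gives
\[
Q(z):=(d^2-1)\ip zz=|x|^2+|y|^2-2d\Re(x\bar y)+|t|^2 .
\]
Lift each $I_j$ with eigenvalues $1,1,-1$. Then $I_2$ fixes $x$ and exchanges $dx-y$ with $t$; $I_1$ fixes $y$ and exchanges $dy-x$ with $\lambda t$; and $I_3$ negates $t$. Hence
\begin{equation}\label{action}
\begin{aligned}
A,A^2,A^3&\ \text{ fix $x$ and replace $y$ by }\ dx-t,\quad 2dx-y,\quad dx+t;\\
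B,B^2,B^3&\ \text{ fix $y$ and replace $x$ by }\ dy-\lambda t,\quad 2dy-x,\quad dy+\lambda t .
\end{aligned}
\end{equation}

\section{Convexity and discreteness}

Let $F(z)=|x|^2+|y|^2$.

\begin{lem}\label{key}
For all $z\in\mathbb C^3$ and $j,k\in\{1,2,3\}$,
\[
F(A^jz)+F(B^kz)-2F(z)\ \ge\ -Q(z).
\]
If $d=\sqrt3$ and $\lambda=\pm i$, equality with $z\ne0$ can hold only at the four points of
\[
\Pi=\{[1:\zeta:\pm\bar\zeta],\ [1:\bar\zeta:\pm\zeta]\},\qquad \zeta=e^{i\pi/6}.
\]
\end{lem}

\begin{proof}
Let $y'$ and $x'$ be the new coordinates given by \eqref{action}. The left side minus the right side is
\[
H=|x'|^2+|y'|^2-2d\Re(x\bar y)+|t|^2 .
\]
Suppose $j$ and $k$ are odd. Changing the sign of $t$ if necessary, $y'=dx-t$ and $x'=dy-\mu t$ with $\mu=\pm\lambda$. Then
\begin{equation}\label{sos}
H=\tfrac13\,|3t-dx-d\bar\mu y|^2+\tfrac16\,|2dy-(3+d\mu)x|^2+\tfrac12\bigl(|d-\mu|^2-4\bigr)|x|^2,
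\end{equation}
which is nonnegative by \eqref{hyp}.

Suppose exactly one of $j,k$ is odd. Exchanging $x$ and $y$ if necessary, $y'=2dx-y$ and $x'=dy-\mu t$ with $|\mu|=1$. Then
\[
H=\tfrac14\,|4dx-3y|^2+\tfrac12\,|2\mu t-dy|^2+\tfrac14(2d^2-5)|y|^2 .
\]
Finally, if $j=k=2$, then
\[
H=5d\,|x-y|^2+(4d-1)(d-1)\bigl(|x|^2+|y|^2\bigr)+|t|^2 .
\]
These last two forms are positive definite because $d^2\ge3$. For $d=\sqrt3$ and $\mu=\pm i$, the form \eqref{sos} vanishes exactly when $y=\zeta^{\pm1}x$ and $t=\zeta^{\mp1}x$.
\end{proof}

A \emph{reduced word} is a product $\gamma=g_\ell\cdots g_1$ whose letters lie alternately in $\{A,A^2,A^3\}$ and $\{B,B^2,B^3\}$. Given $z$, put $z_k=g_k\cdots g_1z$ and $F_k=F(z_k)$. Lemma~\ref{key}, applied at $z_k$, says that
\begin{equation}\label{convex}
F_{k+1}-2F_k+F_{k-1}\ge -Q(z)\qquad(0<k<\ell).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
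Take $z=o_A=(1,d,0)$, so that $-Q(z)=d^2-1\ge2$. By \eqref{action} we have $F_1\ge F_0$, so \eqref{convex} gives
\[
F(\gamma o_A)\ge F(o_A)+\ell(\ell-1).
\]
Evaluated on lifts with $\ip zz=-1$, $F$ is a continuous function on $\hc$. So only finitely many reduced words send $o_A$ into a given compact set, and no reduced word of length $\ell\ge2$ fixes $o_A$. Words of length $1$ are nontrivial too. Thus the representation is discrete and faithful on the even subgroup of $\Delta$, which has index two. It is therefore discrete on $\Delta$. Its kernel has order at most two, so is central, so is trivial.
\end{proof}

\section{A fundamental set at infinity}

From now on $d=\sqrt3$ and $\lambda=\pm i$. Replacing $I_1$ by $I_3I_1I_3$ negates $\lambda$ and does not change $\Gamma$, so we take $\lambda=i$. The map
\[
R(x,y,t)=(y,x,it)
\]
preserves $Q$ and $F$, and satisfies $RB=AR$ and $R^2=I_3$. So conjugation by $R$ exchanges $\gA$ and $\gB$. The set $\Pi$ is one $R$-orbit. Its point $[1:\zeta:\bar\zeta]$ is fixed by $I_1$ and $I_2$, hence by the parabolic $I_1I_2$. Therefore $\Pi\cap\Omega=\emptyset$.

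Put $m=\sqrt3x-y$, $w_1=(m+t)/2$ and $w_2=(m-t)/2$. Then $Q=2(|w_1|^2+|w_2|^2-|x|^2)$. In the chart $x=1$, $\partial\hc$ is the unit sphere $S^3$, and
\[
A(w_1,w_2)=(-w_2,w_1),\qquad I_3(w_1,w_2)=(w_2,w_1),\qquad \Pi=\{(\zeta^{\pm1},0),(0,\zeta^{\pm1})\}.
\]
In particular $\gA$, and hence $\gB$, acts freely on $S^3$.

Let $X_A\subset S^3$ be defined by $F(A^jz)\ge F(z)$ for $j=1,2,3$, and let $X_A^+$ be defined by the strict inequalities. Define $X_B=RX_A$ and $X_B^+=RX_A^+$ in the same way using $B$. Every $\gA$-orbit meets $X_A$, and a point of $X_A^+$ is the only point of its $\gA$-orbit in $X_A$. In terms of the forms
\[
u_j=\Re(w_j\bar x),\qquad s=\Re(w_1\bar w_2)/\sqrt3,
\]
formula \eqref{action} gives
\[
X_A=\{u_2-s\ge0,\quad u_1+u_2\ge0,\quad u_1-s\ge0\}.
\]
So $\Pi\subset X_A\setminus X_A^+$, while the other four points $-\Pi$ of $\gA\Pi$ lie outside $X_A$. Together with the symmetry $R$ and Lemma~\ref{key}, this gives
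\begin{equation}\label{cover}
X_A\cap\gA\Pi=\Pi=X_B\cap\gB\Pi,\qquad X_A^+\cup X_B^+=S^3\setminus\Pi .
\end{equation}

\begin{prop}\label{fund}
Let $P=(X_A\cap X_B)\setminus\Pi$. Then $\Omega=\Gamma P$ and $\Gamma$ acts freely on $\Omega$. The manifold $M=\Omega/\Gamma$ is obtained from $P$ by identifying points in the same $\gA$-orbit or the same $\gB$-orbit.
\end{prop}

\begin{proof}
Recall that $\Omega$ is the complement in $S^3$ of the accumulation set of $\Gamma o_A$. It is also the set of points having a neighbourhood that meets only finitely many of its translates.

\emph{Step 1: if $z,\gamma z\in P$, then $\gamma\in\gA\cup\gB$.} Suppose $\gamma$ is a reduced word of length $\ell\ge2$. The sequence $F_k$ is convex by \eqref{convex}, and $F_1\ge F_0$, $F_{\ell-1}\ge F_\ell$. So it is constant. Then $z_1$ lies in neither $X_A^+$ nor $X_B^+$. By \eqref{cover}, $z_1\in\Pi$, and then $z\in\Pi$, a contradiction.

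\emph{Step 2: $\Omega\subset\Gamma P$.} Let $z\in\Omega$ and $\gamma^{-1}o_A$ have ball coordinates $w$ and $w'$, and lift $z$ with $x=1$. Then
\[
F(\gamma z)\ge|\ip z{\gamma^{-1}o_A}|^2=\frac{|1-w\cdot\overline{w'}|^2}{1-|w'|^2}.
\]
As $\gamma$ leaves every finite set, $|w'|\to1$ and $w'$ stays away from $w$, so this tends to infinity. Thus $F$ attains a minimum on $\Gamma z$, at a point of $X_A\cap X_B\cap\Omega\subset P$.

\emph{Step 3: $P\subset\Omega$.} Let $z\in P$. By \eqref{cover} and symmetry we may assume $z\in X_B^+$. Any other point of $\gA z\cap X_A$ lies in neither $X_A^+$ nor $\Pi$, so it lies in $X_B^+$ too. Hence $z$ has a neighbourhood $U$ such that $\gA U$ lies in the open set $(S^3\setminus X_A)\cup X_B^+$. Every $\gA$-orbit meets $X_A$, so $U\subset\gA(X_A\cap X_B^+)\subset\gA P$. By Step 1, $U$ meets only finitely many translates of $P$, and hence of $U$. So $z\in\Omega$.

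The translates of $P$ thus form a locally finite closed cover of $\Omega$, so $P\to M$ is a quotient map. Step 1 gives the identifications and the freeness.
\end{proof}

\section{Straightening the fundamental set}

We use a flow to replace $X_A$ by the standard fundamental lens for $\gA$,
\[
L=\{w\in S^3:\Re w_1\ge0,\ \Re w_2\ge0\}.
\]
The linear flow $\dot x=m$, $\dot w_1=\dot w_2=x$ preserves $Q$ and $t$, and scales $\sqrt2x\pm m$ at rates $\pm\sqrt2$. Its sink and source on $S^3$ are $\omega_\pm=\pm(1,1)/\sqrt2$. On the rest of $S^3$, where $x=1$ and $|m|^2+|t|^2=2$, define polar coordinates, with principal branches, by
\[
e^{r+i\eta}=\frac{\sqrt2+m}{\sqrt2-m},\qquad
\xi=\frac{t\,e^{(r+i\eta)/2}}{\sqrt2+m}=\frac t{\sqrt{2-m^2}} .
\]
They identify $S^3\setminus\{\omega_\pm\}$ with $\Sigma\times\mathbb R$, where
\[
\Sigma=\{(\xi,\eta)\in\mathbb C\times[-\tfrac\pi2,\tfrac\pi2]:|\xi|^2=\cos\eta\}
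\]
is a $2$-sphere. The flow translates $r$, and $\eta$ has the sign of $\Im m$. With $\rho=\sqrt3+\sqrt2$ we have $\sqrt2x+m=\rho x-y$ and $\sqrt2x-m=y-x/\rho$. It follows that
\[
R(\xi,\eta,r)=(i\xi,\,-\eta,\,2\log\rho-r).
\]
Write $\bar R(\xi,\eta)=(i\xi,-\eta)$ for the induced map of $\Sigma$.

At a null vector with $x=1$,
\[
\dot u_j=1+\Re(w_j\bar m)=|w_j|^2+\tfrac12(1+|m|^2),\qquad \dot s=\Re m/\sqrt3 .
\]
So $\dot u_j>|\dot s|$, and by homogeneity this holds at every nonzero null vector. The forms $u_j$, $u_j-s$ and $u_1+u_2$ therefore have positive derivative along the flow. They are negative at $\omega_-$ and positive at $\omega_+$. Hence each vanishes exactly once, transversally, on each flow line. So there are continuous functions $\alpha_0,\alpha,\beta$ on $\Sigma$ with
\[
L=\{r\ge\alpha_0\}\cup\{\omega_+\},\qquad X_A=\{r\ge\alpha\}\cup\{\omega_+\},\qquad X_B=\{r\le\beta\}\cup\{\omega_-\},
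\]
and the strict inequalities describe $X_A^+$ and $X_B^+$.

Identify $\Sigma$ with $\partial L$ along the flow lines. Note that $\Pi\subset\partial L$, and put $\Sigma^\circ=\Sigma\setminus\Pi$. By \eqref{cover}, $\alpha=\beta$ on $\Pi$ and $\alpha<\beta$ on $\Sigma^\circ$. Thus
\begin{equation}\label{product}
P=\{(\sigma,r):\sigma\in\Sigma^\circ,\ \alpha(\sigma)\le r\le\beta(\sigma)\}\cong\Sigma^\circ\times[0,1].
\end{equation}
Let $q\colon\Sigma^\circ=\partial L\setminus\Pi\to Z$ be the quotient map that identifies points in the same $\gA$-orbit. Let $N$ be the mapping cylinder of $q$.

\begin{prop}\label{halves}
$N$ is an irreducible $3$-manifold with boundary $\Sigma^\circ$, and $M$ is the union of two copies of $N$ glued by $\bar R$. Moreover, $M$ is the interior of a compact orientable manifold whose boundary is a nonempty union of tori.
\end{prop}

\begin{proof}
In \eqref{product}, $\gA$ identifies only points with $r=\alpha$, and $\gB$ only points with $r=\beta$. Cut $M$ along $r=(\alpha+\beta)/2$. The map $R$ exchanges the two halves and induces $\bar R$ on the cut.

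Fix a constant $r_0$ larger than $\alpha$ and $\alpha_0$. Let $Y$ be the union of the ball $\{r>r_0\}\cup\{\omega_+\}$ with the four closed forward flow rays starting at $\Pi$. Stretching along flow lines identifies the lower half of $M$ with $(X_A\setminus Y)/\gA$. Each of the compact sets $X_A$ and $L$ meets every $\gA$-orbit. Each meets $\gA Y$ exactly in $Y$, because it misses $-\Pi$ and its defining inequalities are strict on $Y\setminus\Pi$. Therefore
\[
(X_A\setminus Y)/\gA\ \cong\ (S^3\setminus\gA Y)/\gA\ \cong\ (L\setminus Y)/\gA\ \cong\ N,
\]
by homeomorphisms that are the identity on the boundary $\Sigma^\circ\times\{r_0\}$.

The compact set $\gA\overline Y$ is connected, since $Y$ and $AY$ share the point $(0,\zeta)$. By Alexander's theorem its complement in $S^3$ is irreducible. This complement covers the interior of $N$, so $N$ is irreducible.

Finally, $N$ is the lens space $S^3/\gA$ minus an open ball and two piecewise smooth arcs, each formed by two of the rays. So $M$ is the complement of a tame link in a connected sum of two lens spaces.
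\end{proof}

\section{Six squares}

The sphere $\partial L$ is the union of the discs $D=\{\Re w_2=0,\ \Re w_1\ge0\}$ and $AD$. Their common boundary is the circle $C=\{(i\cos\phi,i\sin\phi)\}$. The map $q$ glues $D$ to $AD$ by $A$, and wraps $C$ four times around a circle. Put
\[
v_k=A^k(i,0)\in C\quad(k=0,1,2,3),\qquad \delta=\{(\cos\phi,i\sin\phi):|\phi|\le\pi/2\}.
\]
The arc $\delta$ crosses $D$ from $v_3$ to $v_1$ and separates the two points $(\zeta^{\pm1},0)$. Its image $A\delta$ runs from $v_0$ to $v_2$. So $K=C\cup\delta\cup A\delta$ is the $1$-skeleton of a tetrahedron, with one point of $\Pi$ in each face.

Write $jk$ for the edge from $v_j$ to $v_k$. The graph $q(K)$ is a rose with two petals: the image $a$ of $01,12,23,30$, and the image $h$ of $31,02$. Choose a deformation retraction of $D\setminus\Pi$ onto $C\cup\delta$ and transport it by $A$. This shows that $K$ and $q(K)$ are deformation retracts of $\Sigma^\circ$ and $Z$.

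\begin{lem}\label{perm}
The map $\bar R^{-1}|_K$ is homotopic in $\Sigma^\circ$ to the automorphism $\tau$ of $K$ that permutes the vertices by $0\mapsto3\mapsto1\mapsto2\mapsto0$.
\end{lem}

\begin{proof}
Consider the four closed octants of $\Sigma$ on which $(\Re\xi,\Im\xi,\eta)$ has signs
\[
O_0:(-,+,+),\qquad O_1:(+,-,+),\qquad O_2:(-,-,-),\qquad O_3:(+,+,-).
\]
They are discs, any two meet in exactly one point, and $\bar R^{-1}O_k=O_{\tau k}$. The $\bar R$-invariant function $\eta\Im(\xi^2)$ is nonpositive on them. It is positive at $(\zeta,0)$, where $\xi^2=i/\sqrt3$ and $\eta>0$. So the four octants lie in $\Sigma^\circ$.

We claim that $v_k\in O_k$ and that each edge $jk$ lies in $O_j\cup O_k$. On $C$ the three signs are those of $(0,\ \cos\phi-\sin\phi,\ \cos\phi+\sin\phi)$. So the quarter of $C$ centred at $v_k$ lies in $O_k$. On $\delta$ we have $m=e^{i\phi}$ and $t=e^{-i\phi}$. So $\eta$ has the sign of $\phi$, $\xi=1$ at $\phi=0$, and
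\[
\Im(\xi^{-2})=\Im(2e^{2i\phi}-e^{4i\phi})=2\sin2\phi\,(1-\cos2\phi).
\]
By continuity, $\xi$ lies in the fourth quadrant for $0<\phi<\pi/2$ and in the first for $-\pi/2<\phi<0$. Thus $\delta\subset O_1\cup O_3$. Since $I_3$ negates $\xi$ and fixes $\eta$, we get $A\delta=I_3\delta\subset O_0\cup O_2$. This proves the claim.

Both $\bar R^{-1}$ and $\tau$ therefore send $v_k$ into $O_{\tau k}$ and $jk$ into $O_{\tau j}\cup O_{\tau k}$. These sets are contractible, so a homotopy can be built on the vertices and then extended over the edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)}]
By Proposition~\ref{halves}, $M$ is the double mapping cylinder of the maps $q$ and $q\bar R^{-1}$ from $\Sigma^\circ$ to two copies of $Z$. By Lemma~\ref{perm}, it is homotopy equivalent to $K\times[0,1]$ with its ends attached to two roses by $q$ and $q\tau$. In the second rose, call the petals $b^{-1},f^{-1}$ instead of $a,h$.

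This complex has two vertices, four loops $a,h,b,f$, four edges $e_k=\{v_k\}\times[0,1]$, and one square for each edge of $K$. Collapse $e_0$. The square over $jk$ gives the relation $q(jk)\,e_k=e_j\,q\tau(jk)$:
\[
\begin{array}{c|c|l@{\qquad\qquad}c|c|l}
jk&\tau(jk)&\text{relation}&jk&\tau(jk)&\text{relation}\\ \hline
01&32&ae_1=b&30&13&a=e_3f\\
02&30&he_2=b^{-1}&23&01&ae_3=e_2b^{-1}\\
31&12&he_1=e_3b^{-1}&12&20&ae_2=e_1f
\end{array}
\]
Put $c=ha^{-1}$. The relations for $01,02,31,30$ eliminate
\[
e_1=a^{-1}b,\qquad e_2=a^{-1}c^{-1}b^{-1},\qquad e_3=cb^2,\qquad f=b^{-2}c^{-1}a .
\]
The other two become $acb^2=a^{-1}c^{-1}b^{-2}$ and $c^{-1}b^{-1}=a^{-1}b^{-1}c^{-1}a$. Hence
\[
\pi_1M=\langle a,b,c\mid a^2cb^4c=1,\ abc=cba\rangle,
\]
which is the presentation of $\pi_1(s782)$ in (C).

It remains to check the hypotheses of (W). At each vertex of $K$ there is one incoming $a$-edge, one outgoing $a$-edge and one $h$-edge. So $q\colon K\to q(K)$ is an immersion of graphs, and is injective on $\pi_1$. Thus $\Sigma^\circ$ is incompressible in $N$. The manifold $M$, being two irreducible manifolds glued along an incompressible surface, is irreducible. The boundary tori of its compactification are incompressible, since otherwise it would be a solid torus and $\pi_1M$ would be cyclic.

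Since $s782$ is hyperbolic of finite volume, its compact core is also irreducible with incompressible torus boundary, and every $\mathbb Z^2$ in its fundamental group is conjugate into a boundary subgroup. So (W) applies, and $\Omega/\Gamma$ is homeomorphic to $s782$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} S. S. Chen and L. Greenberg, \emph{Hyperbolic spaces}, in Contributions to Analysis, Academic Press, 1974, 49--87.

\bibitem{SnapPy} M. Culler, N. M. Dunfield, M. Goerner and J. R. Weeks, \emph{SnapPy, a computer program for studying the geometry and topology of $3$-manifolds}.

\bibitem{Go} W. M. Goldman, \emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem{GP} W. M. Goldman and J. R. Parker, \emph{Complex hyperbolic ideal triangle groups}, J. Reine Angew. Math. 425 (1992), 71--86.

\bibitem{GoPr} K. Gongopadhyay and A. Pratoussevitch, \emph{Trapping regions and a short proof of the Goldman--Parker conjecture}, arXiv:2611.34289.

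\bibitem{Ha} A. Hatcher, \emph{Notes on Basic $3$-Manifold Topology}.

\bibitem{JWX} Y. Jiang, J. Wang and B. Xie, \emph{A uniformizable spherical CR structure on a two-cusped hyperbolic $3$-manifold}, Algebr. Geom. Topol. 23 (2023), 4143--4184; arXiv:2101.09861.

\bibitem{MX} J. Ma and B. Xie, \emph{Spherical CR uniformizations of a sequence of hyperbolic $3$-manifolds}, arXiv:2608.11571.

\bibitem{PWX} J. R. Parker, J. Wang and B. Xie, \emph{Complex hyperbolic $(3,3,n)$ triangle groups}, Pacific J. Math. 280 (2016), 433--453.

\bibitem{PW} J. R. Parker and P. Will, \emph{A complex hyperbolic Riley slice}, Geom. Topol. 21 (2017), 3391--3451.

\bibitem{S1} R. E. Schwartz, \emph{Ideal triangle groups, dented tori, and numerical analysis}, Ann. of Math. 153 (2001), 533--598.

\bibitem{S2} R. E. Schwartz, \emph{Complex hyperbolic triangle groups}, Proceedings of the ICM (Beijing, 2002), Vol. II, 339--349.

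\bibitem{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{WG} J. Wyss-Gallifent, \emph{Complex hyperbolic triangle groups}, Ph.D. thesis, University of Maryland, 2000.

\end{thebibliography}

\end{document}
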